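\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,bm,esint,enumitem}
\usepackage[left=3.2cm,right=3.2cm,top=3cm,bottom=2.5cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\setenumerate{label={\rm (\alph*)}}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\FF}{{\boldsymbol F}}
\newcommand{\GG}{{\boldsymbol G}}
\newcommand{\HH}{{\boldsymbol H}}
\newcommand{\WW}{{\boldsymbol W}}
\newcommand{\bb}{{\boldsymbol b}}
\newcommand{\bphi}{\bm{\phi}}
\newcommand{\cm}{\mathscr{CM}}
\newcommand{\Ha}{\mathscr H}
\newcommand{\Le}{\mathscr L}
\newcommand{\St}{\mathfrak S}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\lebe}{\mathrm L}
\newcommand{\sobo}{\mathrm W}
\newcommand{\hold}{\mathrm C}
\newcommand{\ball}{\mathrm B}
\newcommand{\bv}{\mathrm{BV}}
\newcommand{\mres}{\mathbin{\llcorner}}
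\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\di}{div}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\capa}{Cap}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[The Stokes Theorem for Curl-Measure Fields]{The Stokes Theorem for Curl-Measure Fields:\\ All Exponents, the Trace Space\\ and Sharp Exceptional Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the Stokes theorem for every curl-measure field of class $\cm^p$, $1\le p\le\infty$, under both tangential and transversal variations of the surface. This removes the boundedness assumption, the auxiliary trace hypothesis and the smoothness of the surface from the Stokes theorems of Chen, Gmeineder and Torres. For $p<\infty$ we show that the tangential trace space of $\cm^p$ on a Lipschitz boundary is $(\lebe^1+\nabla_\tau\sobo^{1-1/p,p})\times\nu$, which settles a problem they left open and gives the optimal regularity of the circulation. For fields in $\sobo^{\curl,p}$ we determine the sets of surfaces on which the theorem can fail: they are exactly those whose parameters form a set of zero $p$-capacity in the plane.
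\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The purpose of this paper is to determine for which fields, and on which surfaces, the Stokes theorem survives when the curl is the only controlled derivative. The natural setting was introduced by Chen, Gmeineder and Torres \cite{CGT}. It contains vortex sheets with bounded velocity as well as vortex filaments, whose velocity is unbounded.

\begin{definition}[Curl-measure fields, \cite{CGT}]
Let $\Omega\subset\R^3$ be open and bounded, and let $1\le p\le\infty$. A field $\FF\in\lebe^p(\Omega;\R^3)$ belongs to $\cm^p(\Omega)$ if $\curl\FF$ is a finite Radon measure, and to $\sobo^{\curl,p}(\Omega)$ if $\curl\FF\in\lebe^p(\Omega;\R^3)$. We put $\|\FF\|_{\cm^p}:=\|\FF\|_{\lebe^p(\Omega)}+|\curl\FF|(\Omega)$.
\end{definition}

\subsection{Vorticity fluxes and Stokes functionals}
Let $U\Subset\Omega$ be a smooth open set with inner unit normal $\nu$. Let $\Sigma\subset\partial U$ have smooth boundary $\Gamma$ and inner conormal $\nu_\Gamma$, and put $\tau:=\nu\times\nu_\Gamma$. For smooth $\FF$ and $\varphi$, the Stokes theorem reads
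\begin{equation}\label{eq:classical}
\int_\Sigma\curl(\varphi\FF)\cdot\nu\dd\Ha^2=-\int_\Gamma\varphi\,\FF\cdot\tau\dd\Ha^1 .
\end{equation}
If $\FF\in\cm^p(\Omega)$, the normal trace of $\curl(\varphi\FF)$ on $\partial U$ acts on Lipschitz functions, but not on $\one_\Sigma$. Following \cite{CGT}, one applies it to Lipschitz cut-offs converging to $\one_\Sigma$. The limit, if it exists, is the \emph{Stokes functional} evaluated at $\varphi$. A Stokes theorem is called \emph{strong} if it covers all $\varphi$ of class $\hold^1$; the case $\varphi=1$ is the \emph{vorticity flux formulation}. Since the limit may fail to exist, one has to move $\Gamma$ inside $\partial U$ (\emph{tangential variations}) or to move $\partial U$ itself (\emph{transversal variations}).

The main results of \cite{CGT} are strong Stokes theorems for \emph{bounded} fields: for almost every tangential variation inside a $\hold^1$-boundary \cite[Theorem 5.10]{CGT}, and for almost every transversal variation of a $\hold^2$-boundary \cite[Theorem 6.7]{CGT}. For $p<\infty$, the flux formulation is obtained for tangential variations inside $\hold^2$-boundaries, and only on a subclass $\cm^p_1$ defined by a condition on the traces \cite[Theorem 7.14]{CGT}. This subclass is shown to contain $\sobo^{\curl,p}$ if $p>\frac32$, and no variation is needed if $p>3$ \cite[Theorem 7.18]{CGT}. The description of the trace space of $\cm^p$ is left open in \cite[Remark 7.24]{CGT}. Nolan and Torres \cite{NT} have since extended the trace theorem for bounded fields to sets of finite perimeter.

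\subsection{Main results}
We obtain the following; see also Table \ref{table}.

\begin{itemize}
\item \textbf{Theorem \ref{thm:trace}.} If $U$ has Lipschitz boundary and $1\le p<\infty$, the tangential traces of $\cm^p$-fields are exactly the distributions
\[
(\GG+\nabla_\tau u)\times\nu,\qquad \GG\in\lebe^1(\partial U;\R^3),\quad u\in\sobo^{1-1/p,p}(\partial U),
\]
where $\sobo^{0,1}:=\lebe^1$. In particular, $\cm^p_1=\cm^p$.

\item \textbf{Theorems \ref{thm:tangential} and \ref{thm:circulation}.} For every $\FF\in\cm^p(\Omega)$, $1\le p\le\infty$, the Stokes functional exists for almost every tangential variation inside the boundary of an arbitrary Borel set. On Lipschitz boundaries it equals
\[
-\int_\Gamma(\varphi\,\GG-u\nabla\varphi)\cdot\tau\dd\Ha^1,
\]
and this is the limit of the right-hand side of \eqref{eq:classical} along one-sided regularizations of $\FF$. The term containing $u$ cannot be dropped for any $p<\infty$.

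\item \textbf{Theorem \ref{thm:transversal}.} For every $\FF\in\cm^p(\Omega)$, $1\le p\le\infty$, and almost every level set of a Lipschitz function, the Stokes functional exists on all relatively open subsets simultaneously.

\item \textbf{Theorem \ref{thm:capacity}.} Vary a Lipschitz surface by a transversal parameter $s$ and a tangential parameter $t$. If $\FF\in\sobo^{\curl,p}(\Omega)$, the strong Stokes theorem holds for all $(s,t)$ when $p>2$, and outside a set of zero $p$-capacity in $\R^2$ when $1\le p\le2$. Here the circulation is defined by ordinary mollification, so it depends on the boundary curve alone. Conversely, for each set of zero $p$-capacity there is a bounded field in $\sobo^{\curl,p}(\Omega)$ whose vorticity flux fails to exist at every point of that set.
\end{itemize}

The case $p=1$ of the last statement shows that `almost every' cannot be improved in the two preceding ones, even for bounded fields.

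\begin{table}[ht]
\centering\small
\begin{tabular}{llll}
\hline\hline
Space & Variations & Result of \cite{CGT} & Here (strong form)\\
\hline
$\cm^p$ & tangential & $p=\infty$; flux form on $\cm^p_1$ & $1\le p\le\infty$\\
$\cm^p$ & transversal & $p=\infty$ & $1\le p\le\infty$\\
$\sobo^{\curl,p}$ & none & $p>3$, flux form & if and only if $p>2$\\
$\sobo^{\curl,p}$ & needed & $\frac32<p\le3$, flux form, a.e. & $1\le p\le 2$, $\capa_p$-q.e.\\
\hline
\end{tabular}
\vspace{0.2cm}
\caption{Ranges of validity of the Stokes theorem.}\label{table}
\end{table}

\subsection{Interplay with currents and divergence-measure fields}
Several ingredients are known in other languages. A $\cm^1$-field is a locally normal $2$-current, and Theorems \ref{thm:tangential} and \ref{thm:transversal} are in substance instances of Federer's slicing theory \cite[4.2.1, 4.3]{Fed}; we give short direct proofs. The case $p=1$ of Theorem \ref{thm:trace} parallels the representation of flat chains in \cite[4.1.18]{Fed}. Irving \cite{Irv} identified the normal trace space of divergence-measure fields of class $\mathscr{DM}^{\rm ext}$ or $\mathscr{DM}^1$ with the Arens--Eells space; applied to $\curl\FF$, his result offers another route to $\cm^p_1=\cm^p$. Criteria for normal traces to be measures are studied in \cite{Sil,CIT,IS}. Our proof of Theorem \ref{thm:trace} uses an averaged Cartan homotopy formula, a device familiar from \cite{IL,CM}.

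The threshold $p>2$ for total fluxes and circulations is also not new. It appears in the theory of Sobolev forms and cochains, see Gol'dshtein, Kuz'minov and Shvedov \cite{GKS} and Rajala and Wenger \cite[Theorem 1.1]{RW}, and in finite element analysis \cite{ABDG,EGu}. Rajala and Wenger moreover show that their continuity estimate fails at the endpoint, and they relate a capacity for families of cycles to Hausdorff measure. Theorem \ref{thm:capacity} adds the exact description of the exceptional sets for the Stokes functionals, including $p=1$, and a bound for measure vorticities. It rests on the principle that slices have bounded variation in the slicing parameter, due to Jerrard and Soner \cite{JS} and Ambrosio and Kirchheim \cite{AK}.

\subsection{Organization of the paper}
Section \ref{sec:prelim} contains the definitions and auxiliary results. The trace space is determined in \S\ref{sec:trace}. Tangential and transversal variations are treated in \S\ref{sec:tangential} and \S\ref{sec:transversal}, and the exceptional sets in \S\ref{sec:capacity}.

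\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
Since $\Omega$ is bounded, $\cm^p(\Omega)\subset\cm^1(\Omega)$ for all $p$. We fix a Borel representative of each field and put
\[
\lambda_\FF:=|\FF|\,\Le^3+|\curl\FF| .
\]
The space $\hold^1_{\rm c}(\Omega)$ is separable for the norm $\|\varphi\|_{\hold^1}:=\sup|\varphi|+\sup|\nabla\varphi|$, and the product rule gives
\begin{equation}\label{eq:product}
|\curl(\varphi\FF)|\le\|\varphi\|_{\hold^1}\lambda_\FF .
\end{equation}
We write $f_\#$ for the push-forward of measures, $\nabla_\tau$ for the tangential gradient, and
\[
\chi_{t,\delta}(r):=\min\{1,(r-t)_+/\delta\}\qquad(r,t\in\R,\ \delta>0).
\]
A standard mollifier is a radial $\rho\in\hold^\infty_{\rm c}(\ball_1(0))$ with $\rho\ge0$ and $\int\rho=1$, and $\rho_\varepsilon$ is its usual rescaling. Constants $C$ may depend on $p$, on the geometry and on fixed kernels, but not on fields or test functions.

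\subsection{Traces and Stokes functionals}
For $\FF\in\cm^1(\Omega)$ and $\psi\in\Lip(\R^3)$, define the distribution
\[
P_\FF[\psi]:=\di(\psi\curl\FF).
\]
It equals $\nabla\psi\cdot\curl\FF$ if $\psi\in\hold^1$. The following properties are essentially known \cite{Sil,CIT,Irv}; we include the proof.

\begin{lem}[Pairing measure]\label{lem:pairing}
Let $\FF\in\cm^1(\Omega)$, $\psi\in\Lip(\R^3)$, and let $A\Subset\Omega$ be a Borel set.
\begin{enumerate}
\item\label{P:a} $P_\FF[\psi]$ is a measure with $|P_\FF[\psi]|\le\Lip(\psi)|\curl\FF|$, and
\begin{equation}\label{eq:pairing}
\int\alpha\dd P_\FF[\psi]=\int\FF\cdot(\nabla\alpha\times\nabla\psi)\dd x\qquad\text{for all }\alpha\in\Lip_{\rm c}(\Omega).
\end{equation}
If $\psi_j\to\psi$ uniformly with bounded Lipschitz constants, then $P_\FF[\psi_j](A)\to P_\FF[\psi](A)$.
\item\label{P:b} For $\varphi\in\hold^1_{\rm c}(\Omega)$,
\[
P_{\varphi\FF}[\psi]=\varphi P_\FF[\psi]+\FF\cdot(\nabla\psi\times\nabla\varphi)\,\Le^3,\qquad
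P_\FF[\varphi\psi]=\varphi P_\FF[\psi]+\psi\nabla\varphi\cdot\curl\FF .
\]
\item\label{P:c} $|P_\FF[\psi]|(\psi^{-1}(Z))=0$ for each Borel null set $Z\subset\R$, and $P_\FF[\chi\circ\psi]=\chi'(\psi)P_\FF[\psi]$ for each $\chi\in\Lip(\R)$.
\item\label{P:d} If $\psi=0$ on $\partial A$, then $P_\FF[\psi](A)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
For \ref{P:a}, uniform convergence $\psi_j\to\psi$ implies $P_\FF[\psi_j]\to P_\FF[\psi]$ as distributions. If the $P_\FF[\psi_j]$ have uniformly bounded densities with respect to $|\curl\FF|$, these densities therefore converge weakly* in $\lebe^\infty(|\curl\FF|)$. Applied to the mollifications of $\psi$, this gives the bound; applied again, it gives the last assertion. For smooth $\alpha$ and $\psi$, \eqref{eq:pairing} follows from $\curl(\alpha\nabla\psi)=\nabla\alpha\times\nabla\psi$. In general, mollify first $\psi$ and then $\alpha$.

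For \ref{P:b}, the first identity is \eqref{eq:pairing} with $\alpha\varphi$ in place of $\alpha$, and the second is the Leibniz rule.

For \ref{P:c}, we use \eqref{eq:pairing} with $\alpha f(\psi)$, $f\in\hold^1(\R)$, and obtain
\[
\int f(\psi)\,\alpha\dd P_\FF[\psi]=\int f(\psi)\,\FF\cdot(\nabla\alpha\times\nabla\psi)\dd x .
\]
Both sides are integrals of $f$ against finite measures on $\R$, so the identity holds for all bounded Borel $f$. Now take $f=\one_Z$, recalling that $\nabla\psi=0$ a.e.\ on $\psi^{-1}(Z)$, and then $f=\chi'$.

For \ref{P:d}, part \ref{P:c} shows that $|P_\FF[\psi]|(\partial A)=0$, so we may assume that $A$ is open. Put $d:=\dist(\cdot,\partial A)$ and choose $\eta_\varepsilon\in\hold^\infty_{\rm c}(A;[0,1])$ with $\eta_\varepsilon=1$ on $A\cap\{d>\varepsilon\}$ and $|\nabla\eta_\varepsilon|\le C/\varepsilon$. Since $|\psi|\le\Lip(\psi)d$,
\[
\Big|\int\eta_\varepsilon\dd P_\FF[\psi]\Big|=\Big|\int\psi\nabla\eta_\varepsilon\cdot\dd\curl\FF\Big|\le C\Lip(\psi)\,|\curl\FF|(A\cap\{d\le\varepsilon\}).
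\]
Letting $\varepsilon\searrow0$ completes the proof.
\end{proof}

For a Borel set $A\Subset\Omega$, the \emph{tangential trace} of $\FF$ and the \emph{normal trace} of $\curl\FF$ are
\[
T^A_\FF(\bphi):=\int_A\bphi\cdot\dd\curl\FF-\int_A\FF\cdot\curl\bphi\dd x,\qquad N^A_\FF(\psi):=-P_\FF[\psi](A).
\]
Here $\bphi$ is continuous with locally bounded distributional curl, and $\psi$ is Lipschitz. By Lemma \ref{lem:pairing}\ref{P:d}, $N^A_\FF(\psi)$ depends only on $\psi|_{\partial A}$. If $\FF$ is smooth and $A$ is a Lipschitz domain with inner normal $\nu$, the two traces are given by integration against $\FF\times\nu$ and $\curl\FF\cdot\nu$. Lemma \ref{lem:pairing}\ref{P:b} yields
\begin{equation}\label{eq:split}
N^A_{\varphi\FF}(\psi)=N^A_\FF(\varphi\psi)+T^A_\FF(\psi\nabla\varphi)
\end{equation}
and, for smooth $\psi$,
\begin{equation}\label{eq:NT}
N^A_{\varphi\FF}(\psi)=-T^A_\FF(\varphi\nabla\psi).
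\end{equation}

\begin{definition}[Stokes functionals]\label{def:stokes}
Given $h\in\Lip(\R^3)$ and $t\in\R$, put
\[
\Sigma^t:=\partial A\cap\{h>t\},\qquad\Gamma^t:=\partial A\cap\{h=t\},\qquad\psi_{t,\delta}:=\chi_{t,\delta}\circ h .
\]
The \emph{Stokes functional} of $\FF$ on $\Sigma^t$ is
\[
\St^A_t(\varphi):=\lim_{\delta\searrow0}N^A_{\varphi\FF}(\psi_{t,\delta}),\qquad\varphi\in\hold^1_{\rm c}(\Omega),
\]
provided that the limit exists in $\R$. For $\varphi=1$ near $\overline A$, it is the \emph{vorticity flux} $\lim_{\delta\searrow0}N^A_\FF(\psi_{t,\delta})$.
\end{definition}

Suppose that $A=U$ is open with $\hold^1$-boundary, that $h$ is a collar coordinate, and that $\FF$ is bounded. Then the $\psi_{t,\delta}$ are the height functions of \cite{CGT}, and by \eqref{eq:split}, $\St^U_t$ is the interior Stokes functional of \cite[Definition 5.2]{CGT}. The choice $A=\overline U$ gives the exterior functional, oriented by the same normal.

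\subsection{Collars}
It is convenient to encode both kinds of variations in one map. Let $Q:=(-1,1)^2$, and let $\T$ be a finite non-empty union of disjoint circles.

\begin{definition}[Collar systems]\label{def:collar}
A \emph{collar system} in $\Omega$ is a Lipschitz map $\pi=(g,h)\colon\R^3\to\R^2$ with $\{g>-1\}\Subset\Omega$, together with a bi-Lipschitz homeomorphism $\Xi\colon Q\times\T\to\pi^{-1}(Q)$ such that $\pi(\Xi(y,\theta))=y$. For $y=(s,t)\in Q$ we put $\Gamma_y:=\pi^{-1}(y)$ and
\[
\St^{\rm int}_y:=\St^{\{g>s\}}_t,\qquad\St^{\rm ext}_y:=\St^{\{g\ge s\}}_t .
\]
\end{definition}

Every boundary manifold $\Sigma\subset\partial U$ of \cite{CGT} with boundary $\Gamma\ne\emptyset$ gives rise to a collar system. Indeed, let $\Phi$ and $\Psi$ be the bi-Lipschitz collars of $\partial U$ in $\Omega$ and of $\Gamma$ in $\partial U$ from \cite[Lemmas 2.5 and 2.10]{CGT}, slightly shrunk. Put $\Xi(s,t,\cdot):=\Phi(s,\Psi(t,\cdot))$. Let $g$ and $h|_{\partial U}$ be the two collar coordinates, continued by $\pm1$, and extend $h$ constantly along the curves $\Phi(\cdot,x)$ and then to $\R^3$. Only the bi-Lipschitz collars are used here, so $\partial U$ may be merely Lipschitz.

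The Jacobian of $\Xi$ has a.e.\ constant sign on each component of $Q\times\T$. We orient $\T$ so that it is positive, and let $\tau$ be the induced unit tangent of $\Gamma_y$. Then $(\nabla g\times\nabla h)\circ\Xi=\partial_\theta\Xi/\det D\Xi$ a.e. Hence, for $\HH\in\lebe^1(\Omega;\R^3)$, the \emph{circulation function}
\[
c_\HH(y):=\int_{\Gamma_y}\HH\cdot\tau\dd\Ha^1=\int_\T\HH(\Xi(y,\theta))\cdot\partial_\theta\Xi(y,\theta)\dd\theta
\]
belongs to $\lebe^1(Q)$ and satisfies, for all bounded Borel $f$ on $Q$,
\begin{equation}\label{eq:coarea}
\int_Qf\,c_\HH\dd y=\int_{\pi^{-1}(Q)}f(\pi)\,\HH\cdot(\nabla g\times\nabla h)\dd x .
\end{equation}

\subsection{A homotopy formula}

\begin{lem}\label{lem:homotopy}
Let $k\in\hold^\infty_{\rm c}(\ball_1(0))$ with $\int k=1$, and let $\FF\in\cm^1(\Omega)$ have compact support. Extend $\FF$ by zero and define, for $x\in\R^3$ and $r>0$,
\begin{gather*}
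\FF_r(x):=\int k(z)\FF(x+rz)\dd z,\qquad a_r(x):=\int k(z)\,z\cdot\FF(x+rz)\dd z,\\
\bb_r(x):=-\frac1{r^3}\int k\Big(\frac{\xi-x}r\Big)\frac{\xi-x}r\times\dd\curl\FF(\xi).
\end{gather*}
These functions are smooth in $(x,r)$, and
\[
\partial_r\FF_r=\nabla a_r+\bb_r,\qquad|a_r(x)|+|\bb_r(x)|\le Cr^{-3}\lambda_\FF(x+r\spt k).
\]
\end{lem}

\begin{proof}
Smoothness and the estimate are clear. For smooth $\FF$, the identity follows from $(z\cdot\nabla)\FF=\nabla(z\cdot\FF)-z\times\curl\FF$. It extends to general $\FF$ by mollification.
\end{proof}

\subsection{Capacity and fine properties}
For $1\le p\le2$ and $E\subset\R^2$, let
\[
\capa_p(E):=\inf\big\{\|w\|^p_{\sobo^{1,p}(\R^2)}\colon w\ge1\text{ a.e.\ in a neighborhood of }E\big\}.
\]
This is an outer measure. We use the following classical facts; see \cite{FZ}, \cite[\S\S2.4.3, 4.7, 4.8, 5.6.3]{EG}, \cite[Theorems 5.1.9, 5.1.13, 6.2.1]{AH} and \cite[Theorems 2.56, 3.78]{AFP}.

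\begin{lem}\label{lem:fine}
\leavevmode
\begin{enumerate}
\item\label{F:a} $\capa_1(E)=0$ if and only if $\Ha^1(E)=0$. If $1<p\le2$, then $\Ha^{2-p}(E)<\infty$ implies $\capa_p(E)=0$, which in turn implies $\dim_{\Ha}E\le2-p$.
\item\label{F:b} The averages $\fint_{\ball_r(y)}c$ have a finite limit as $r\searrow0$ for $\Ha^1$-a.e.\ $y\in Q$ if $c\in\bv(Q)$, and outside a $\capa_p$-null set if $c\in\sobo^{1,p}(Q)$, $1\le p\le2$.
\item\label{F:c} If $f\in\lebe^1(Q)$ and $0\le\beta<2$, then $r^{-\beta}\int_{\ball_r(y)}|f|\to0$ for $\Ha^\beta$-a.e.\ $y\in Q$.
\item\label{F:d} If $\sigma\ge0$ is a finite Radon measure on $Q$, then the Borel set
\[
J_\sigma:=\Big\{y\in Q\colon\limsup_{r\searrow0}r^{-1}\sigma(\ball_r(y))>0\Big\}
\]
is $\sigma$-finite for $\Ha^1$, and each of its Borel subsets $B$ with $\sigma(B)=0$ satisfies $\Ha^1(B)=0$.
\end{enumerate}
\end{lem}

\section{The Trace Space of $\cm^p$-Fields}\label{sec:trace}

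In this section, $U\Subset\Omega$ is open with Lipschitz boundary and inner unit normal $\nu$, and $d:=\dist(\cdot,\partial U)$. For $v\in\sobo^{1,1}(\Omega)$, the Gauss--Green formula gives
\begin{equation}\label{eq:gradient}
T^U_{\nabla v}(\bphi)=-\int_U\nabla v\cdot\curl\bphi\dd x=\int_{\partial U}v\,\nu\cdot\curl\bphi\dd\Ha^2,\qquad\bphi\in\hold^1(\Omega;\R^3).
\end{equation}
The right-hand side is thus the weak form of $\nabla_\tau v\times\nu$. We show that every trace is the sum of such a term and an integrable one.

\begin{theorem}[Trace Space]\label{thm:trace}
Let $1\le p<\infty$ and put $\mathcal Y^p:=\lebe^1(\partial U;\R^3)\times\sobo^{1-1/p,p}(\partial U)$, where $\sobo^{0,1}:=\lebe^1$.
\begin{enumerate}
\item\label{T:a} There is a bounded linear map $\cm^p(\Omega)\ni\FF\mapsto(\GG,u)\in\mathcal Y^p$ such that
\begin{equation}\label{eq:trace}
T^U_\FF(\bphi)=\int_{\partial U}\big((\GG\times\nu)\cdot\bphi+u\,\nu\cdot\curl\bphi\big)\dd\Ha^2\qquad\text{for all }\bphi\in\hold^1(\Omega;\R^3).
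\end{equation}
\item\label{T:b} Conversely, for each $(\GG,u)\in\mathcal Y^p$ there is $\FF\in\cm^p(\Omega)$ satisfying \eqref{eq:trace}, with $\curl\FF\in\lebe^1(\Omega;\R^3)$ and $\|\FF\|_{\cm^p}\le C\|(\GG,u)\|_{\mathcal Y^p}$.
\end{enumerate}
The same statements hold for the exterior trace $T^{\overline U}_\FF$.
\end{theorem}

\begin{proof}
\emph{Step 1. One-sided regularization.} Since $\partial U$ is Lipschitz, there are finitely many balls $\ball_R(x_j)\Subset\Omega$ covering $\partial U$, kernels $k_j\in\hold^\infty_{\rm c}(\ball_1(0))$ of integral one, and numbers $0<r_0<R$, $0<c_0<1$ such that
\begin{equation}\label{eq:cone}
x+rz\in U\quad\text{and}\quad d(x+rz)\ge c_0r
\end{equation}
whenever $x\in\overline U\cap\ball_{2R}(x_j)$, $z\in\spt k_j$ and $0<r\le r_0$. Choose $\zeta_j\in\hold^\infty_{\rm c}(\ball_R(x_j))$ with $\zeta:=\sum_j\zeta_j=1$ near $\partial U$. We apply Lemma \ref{lem:homotopy} to $\zeta_j\FF$ and $k_j$, and denote the sums over $j$ again by $\FF_r$, $a_r$ and $\bb_r$. For $r\le r_0$, the $j$-th summands vanish outside $\ball_{2R}(x_j)$. For $0<\varepsilon<r_0$ we have
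\begin{equation}\label{eq:decomp}
\FF_\varepsilon=\GG_\varepsilon+\nabla u_\varepsilon,\qquad\GG_\varepsilon:=\FF_{r_0}-\int_\varepsilon^{r_0}\bb_r\dd r,\qquad u_\varepsilon:=-\int_\varepsilon^{r_0}a_r\dd r .
\end{equation}
Clearly $\FF_\varepsilon\to\zeta\FF$ in $\lebe^1$. By Fubini's theorem,
\[
\int_U\bphi\cdot\curl\FF_\varepsilon\dd x=\sum_j\int\Big(\int k_j(z)(\one_U\bphi)(\xi-\varepsilon z)\dd z\Big)\cdot\dd\curl(\zeta_j\FF)(\xi).
\]
The inner integral is bounded and tends to $\bphi(\xi)$ if $\xi\in U$. By \eqref{eq:cone}, it vanishes if $\xi\in\ball_R(x_j)\setminus U$. Therefore
\begin{equation}\label{eq:traceconv}
T^U_{\FF_\varepsilon}(\bphi)\to T^U_{\zeta\FF}(\bphi)=T^U_\FF(\bphi),
\end{equation}
where the equality holds because $(1-\zeta)\FF$ vanishes near $\partial U$.

\smallskip
\emph{Step 2. An integrable majorant.} For $x\in\partial U$ and $r\le r_0$, Lemma \ref{lem:homotopy} and \eqref{eq:cone} give
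\[
|a_r(x)|+|\bb_r(x)|\le Cr^{-3}\lambda_\FF\big(\{\xi\in U\colon|\xi-x|<r,\ d(\xi)\ge c_0r\}\big).
\]
A given $\xi\in U$ contributes only if $d(\xi)\le r\le d(\xi)/c_0$, and $\Ha^2(\partial U\cap\ball_r(\xi))\le Cr^2$. Hence
\[
\int_{\partial U}\int_0^{r_0}(|a_r|+|\bb_r|)\dd r\dd\Ha^2\le C\int_U\int_{d(\xi)}^{d(\xi)/c_0}\frac{\mathrm dr}r\dd\lambda_\FF(\xi)\le C\lambda_\FF(U).
\]
It follows that
\begin{equation}\label{eq:majorant}
\mathfrak m:=|\FF_{r_0}|+\int_0^{r_0}(|a_r|+|\bb_r|)\dd r\quad\text{satisfies}\quad\|\mathfrak m\|_{\lebe^1(\partial U)}\le C\lambda_\FF(U).
\end{equation}
We have $|\GG_\varepsilon|+|u_\varepsilon|\le\mathfrak m$, and $\GG_\varepsilon$, $u_\varepsilon$ converge at every point of $\partial U$ where $\mathfrak m$ is finite. Call the limits $\GG$ and $u$. They depend linearly on $\FF$, and the convergence also holds in $\lebe^1(\partial U)$. By \eqref{eq:gradient} and \eqref{eq:decomp}, formula \eqref{eq:trace} holds for the smooth triple $(\FF_\varepsilon,\GG_\varepsilon,u_\varepsilon)$. By \eqref{eq:traceconv}, it holds for $(\FF,\GG,u)$. This proves \ref{T:a} for $p=1$.

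\smallskip
\emph{Step 3. Regularity of $u$ for $1<p<\infty$.} Clearly $\|u_\varepsilon\|_{\lebe^p(\R^3)}\le C\|\FF\|_{\lebe^p}$. Moreover,
\[
\partial_ia_r(x)=-\frac1r\sum_j\int\partial_{z_i}\big(k_j(z)z\big)\cdot(\zeta_j\FF)(x+rz)\dd z .
\]
Thus $\partial_iu_\varepsilon$ is a finite sum of Fourier multipliers applied to components of the fields $\zeta_j\FF$. Their symbols have the form
\[
M_\varepsilon(\xi)=\int_\varepsilon^{r_0}\widehat m(r\xi)\frac{\mathrm dr}r,\qquad m\in\hold^\infty_{\rm c}(\R^3),\quad\widehat m(0)=0 .
\]
For every multi-index $\beta$,
\[
|\xi|^{|\beta|}|\partial^\beta M_\varepsilon(\xi)|\le\int_0^\infty|r\xi|^{|\beta|}\,|(\partial^\beta\widehat m)(r\xi)|\frac{\mathrm dr}r\le C_\beta .
\]
Mikhlin's theorem yields $\|u_\varepsilon\|_{\sobo^{1,p}(\R^3)}\le C\|\FF\|_{\lebe^p}$ uniformly in $\varepsilon$. By Gagliardo's trace theorem \cite{Gag} and Fatou's lemma, $\|u\|_{\sobo^{1-1/p,p}(\partial U)}\le C\|\FF\|_{\lebe^p}$. This proves \ref{T:a}.

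\smallskip
\emph{Step 4. Surjectivity.} By \cite{Gag} and Sobolev extension, $u$ is the trace of some $v\in\sobo^{1,p}(\R^3)$ with $\|v\|_{\sobo^{1,p}}\le C\|u\|_{\sobo^{1-1/p,p}}$; this includes $p=1$. For $\GG\neq0$ we use Gagliardo's construction with sufficiently thin layers; see \cite{DGS} for more on traces under additional integrability. Write $\GG=\sum_{i\ge1}\GG^i$ in $\lebe^1(\partial U)$, where $\GG^i\in\hold^\infty_{\rm c}(\R^3;\R^3)$ and $\sum_i\|\GG^i\|_{\lebe^1(\partial U)}\le2\|\GG\|_{\lebe^1(\partial U)}$. The fields $\HH^i_\varepsilon:=(1-d/\varepsilon)_+\GG^i$ satisfy
\[
\lim_{\varepsilon\searrow0}\|\HH^i_\varepsilon\|_{\lebe^p}=0,\qquad\limsup_{\varepsilon\searrow0}\|\nabla\HH^i_\varepsilon\|_{\lebe^1}\le\limsup_{\varepsilon\searrow0}\frac1\varepsilon\int_{\{d<\varepsilon\}}|\GG^i|\dd x\le C\|\GG^i\|_{\lebe^1(\partial U)}.
\]
For sufficiently small $\varepsilon_i$, the series $\HH:=\sum_i\HH^i_{\varepsilon_i}$ therefore converges in $(\sobo^{1,1}\cap\lebe^p)(\Omega;\R^3)$. Its norm is at most $C\|\GG\|_{\lebe^1(\partial U)}$ and its trace is $\GG$. By \eqref{eq:gradient}, $\FF:=\HH+\nabla v$ has the properties stated in \ref{T:b}.

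Finally, for the exterior trace we replace $k_j(z)$ by $k_j(-z)$. The inner integral in Step 1 then tends to $\one_{\overline U}(\xi)\bphi(\xi)$, and Step 2 holds with $\Omega\setminus\overline U$ in place of $U$. The rest is unchanged.
\end{proof}

For $p=\infty$, \eqref{eq:trace} holds with $u=0$ and bounded $\GG$ by \cite[Theorem 3.9]{CGT}. Every bounded $\GG$ occurs, as one sees by truncating $\HH$ in Step 4.

\begin{corollary}\label{cor:CM1}
For all $1\le p\le\infty$, the classes $\cm^{p,\rm int}_1(\Omega)$ and $\cm^{p,\rm ext}_1(\Omega)$ of \cite[Definition 7.12]{CGT} coincide with $\cm^p(\Omega)$.
\end{corollary}

\begin{proof}
The defining condition is that, on each $\hold^2$-boundary, the trace acts on gradients of $\hold^{1,1}$-functions like an integrable tangential field. By \eqref{eq:trace} with $p=1$, we have $T^U_\FF(\nabla\psi)=\int_{\partial U}(\GG\times\nu)\cdot\nabla_\tau\psi\dd\Ha^2$ for smooth $\psi$. Both sides are continuous in the $\hold^1$-norm of $\psi$. The exterior case is the same.
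\end{proof}

\section{The Stokes Theorem for $\cm^p$-Fields and Tangential Variations}\label{sec:tangential}

\subsection{Existence of the Stokes functionals}
We first show that the limit in Definition \ref{def:stokes} exists for almost every $t$, with no assumption on the boundary.

\begin{theorem}[Tangential Variations]\label{thm:tangential}
Let $\FF\in\cm^p(\Omega)$, $1\le p\le\infty$, let $A\Subset\Omega$ be a Borel set, and let $h\in\Lip(\R^3)$. There are a set $\mathscr I\subset\R$ of full measure and a function $m\ge0$ with $\int_\R m\le\Lip(h)\lambda_\FF(A)$ such that the following hold.
\begin{enumerate}
\item\label{S:a} For all $t\in\mathscr I$ and all $\varphi\in\hold^1_{\rm c}(\Omega)$, each term in
\[
\St^A_t(\varphi)=\lim_{\delta\searrow0}N^A_\FF(\varphi\psi_{t,\delta})+\lim_{\delta\searrow0}T^A_\FF(\psi_{t,\delta}\nabla\varphi)
\]
exists, and $|\St^A_t(\varphi)|\le m(t)\|\varphi\|_{\hold^1}$.
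\item\label{S:b} For $t\in\mathscr I$, the distribution $\St^A_t$ is supported in $\Gamma^t$.
\item\label{S:c} $N^A_{\varphi\FF}(\chi\circ h)=\int_\R\chi'(t)\,\St^A_t(\varphi)\dd t$ for all $\chi\in\Lip(\R)$ and $\varphi\in\hold^1_{\rm c}(\Omega)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Consider the following finite measures on $\R$:
\[
\kappa:=\Lip(h)\,h_\#(\lambda_\FF\mres A),\qquad\kappa_\varphi:=h_\#(P_{\varphi\FF}[h]\mres A),\qquad\widetilde\kappa_\varphi:=h_\#(\varphi P_\FF[h]\mres A).
\]
The last two depend linearly on $\varphi$. By Lemma \ref{lem:pairing} and \eqref{eq:product}, they are absolutely continuous, they satisfy $|\kappa_\varphi|,|\widetilde\kappa_\varphi|\le\|\varphi\|_{\hold^1}\kappa$, and
\begin{align*}
N^A_{\varphi\FF}(\psi_{t,\delta})&=-\delta^{-1}\kappa_\varphi((t,t+\delta)),\\
N^A_\FF(\varphi\psi_{t,\delta})&=-\delta^{-1}\widetilde\kappa_\varphi((t,t+\delta))-\int_A\psi_{t,\delta}\nabla\varphi\cdot\dd\curl\FF .
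\end{align*}
The last integral converges for every $t$. Fix a countable dense set $\mathscr D\subset\hold^1_{\rm c}(\Omega)$. Let $\mathscr I$ be the set of $t$ at which the distribution functions of $\kappa$, and of $\kappa_\varphi$ and $\widetilde\kappa_\varphi$ for all $\varphi\in\mathscr D$, are differentiable. Let $m$ be the derivative of the first. For $t\in\mathscr I$, the above difference quotients are linear functionals of $\varphi$ of norm at most $m(t)+o(1)$. They converge on $\mathscr D$, hence everywhere. Together with \eqref{eq:split}, this proves \ref{S:a}. Since $t\mapsto-\St^A_t(\varphi)$ is the density of $\kappa_\varphi$, assertion \ref{S:c} follows from Lemma \ref{lem:pairing}\ref{P:c}.

For \ref{S:b}, let $\spt\varphi\cap\Gamma^t=\emptyset$. For small $\delta$, the compact set $K:=\spt\varphi\cap\{t\le h\le t+\delta\}$ does not meet $\partial A$. We may therefore choose $\alpha\in\hold^\infty_{\rm c}(\Omega)$ which near $K$ is locally constant and equal to $\one_A$. The measure $P_{\varphi\FF}[\psi_{t,\delta}]$ is concentrated on $K$, so \eqref{eq:pairing} gives
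\[
N^A_{\varphi\FF}(\psi_{t,\delta})=-\int\alpha\dd P_{\varphi\FF}[\psi_{t,\delta}]=-\int_K\varphi\FF\cdot(\nabla\alpha\times\nabla\psi_{t,\delta})\dd x=0 .\qedhere
\]
\end{proof}

\subsection{Identification of the circulation}
Let $M$ be a Lipschitz boundary or the reduced boundary $\partial^*E$ of a set of finite perimeter, with inner normal $\nu$. By the coarea formula on $M$ \cite[Theorem 2.93]{AFP}, for a.e.\ $t$ the set $M\cap\{h=t\}$ has finite length, and $\tau:=\nu\times\nabla_\tau h/|\nabla_\tau h|$ is defined $\Ha^1$-a.e.\ on it.

\begin{theorem}[Stokes Formula]\label{thm:circulation}
Let $\FF\in\cm^p(\Omega)$, $1\le p\le\infty$, and $h\in\Lip(\R^3)$.
\begin{enumerate}
\item\label{C:a} Let $U\Subset\Omega$ be open with Lipschitz boundary, let $(\GG,u)\in\mathcal Y^1$ satisfy \eqref{eq:trace}, and let $\FF_\varepsilon$ be the one-sided regularizations \eqref{eq:decomp}. Then, for a.e.\ $t$ and all $\varphi\in\hold^1_{\rm c}(\Omega)$,
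\begin{equation}\label{eq:stokes}
\St^U_t(\varphi)=-\int_{\Gamma^t}(\varphi\,\GG-u\nabla\varphi)\cdot\tau\dd\Ha^1=-\lim_{\varepsilon\searrow0}\int_{\Gamma^t}\varphi\,\FF_\varepsilon\cdot\tau\dd\Ha^1 .
\end{equation}
\item\label{C:b} Let $p=\infty$, let $E\Subset\Omega$ have finite perimeter, and let $A$ be its measure-theoretic interior $E^1$ or the set $E^1\cup\partial^*E$. Then there is $\GG\in\lebe^\infty(\partial^*E;\R^3)$, independent of $h$, such that for a.e.\ $t$,
\[
\St^A_t=-(\GG\cdot\tau)\,\Ha^1\mres(\partial^*E\cap\{h=t\}).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
In case \ref{C:a}, put $A:=U$ and $M:=\partial U$. In case \ref{C:b}, put $M:=\partial^*E$. By the main theorem of \cite{NT}, $T^A_\FF$ is then given by integration over $M$ against a bounded field that is tangential $\Ha^2$-a.e. We write this field as $\GG\times\nu$ and set $u:=0$. In both cases, \eqref{eq:NT} gives for smooth $\varphi$ and $\psi$
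\begin{equation}\label{eq:Nrep}
N^A_{\varphi\FF}(\psi)=-\int_M(\varphi\,\GG-u\nabla\varphi)\cdot(\nu\times\nabla_\tau\psi)\dd\Ha^2 .
\end{equation}
If $\psi_j\to\psi$ uniformly with bounded Lipschitz constants, then $\nabla_\tau\psi_j\to\nabla_\tau\psi$ weakly* in $\lebe^\infty(M)$. Indeed, this holds on each $\hold^1$-surface, and countably many of these cover $M$ up to a null set. By Lemma \ref{lem:pairing}\ref{P:a} and \eqref{eq:product}, formula \eqref{eq:Nrep} therefore extends to Lipschitz $\psi$ and to $\varphi\in\hold^1_{\rm c}(\Omega)$. The coarea formula now yields
\begin{equation}\label{eq:average}
N^A_{\varphi\FF}(\psi_{t,\delta})=-\fint_t^{t+\delta}\int_{M\cap\{h=r\}}(\varphi\,\GG-u\nabla\varphi)\cdot\tau\dd\Ha^1\dd r .
\end{equation}
We apply Lebesgue's differentiation theorem for $\varphi$ in a countable dense set. For a.e.\ $t$, both sides of the resulting identity are continuous in $\varphi$. This proves \ref{C:b} and the first equality in \eqref{eq:stokes}.

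For the second equality we may thus use the pair $(\GG,u)$ constructed in the proof of Theorem \ref{thm:trace}. Apply the first equality to a smooth gradient $\nabla f$, with the pair $(\nabla f,0)$ and $\varphi=1$ near $\overline U$. This gives $\int_{\Gamma^t}\nabla f\cdot\tau\dd\Ha^1=0$ for a.e.\ $t$. By separability, for a.e.\ $t$ this holds for all $f\in\hold^1_{\rm c}(\Omega)$ at once. Taking $f=\varphi u_\varepsilon$, we obtain from \eqref{eq:decomp}
\[
\int_{\Gamma^t}\varphi\,\FF_\varepsilon\cdot\tau\dd\Ha^1=\int_{\Gamma^t}(\varphi\,\GG_\varepsilon-u_\varepsilon\nabla\varphi)\cdot\tau\dd\Ha^1 .
\]
By \eqref{eq:majorant} and the coarea formula, $\mathfrak m\in\lebe^1(\Gamma^t)$ for a.e.\ $t$. Dominated convergence completes the proof.
\end{proof}

\begin{rem}[Bounded fields]
In \cite[Theorem 5.10]{CGT}, the density of the Stokes functional is computed only at continuity points of the trace; compare \cite[Remark 5.11]{CGT}. Part \ref{C:b} shows that, on almost every curve, the same formula holds $\Ha^1$-a.e.\ without any continuity.
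\end{rem}

\subsection{Optimal regularity of the circulation}
Let $p<\infty$, and let $U=\{g>0\}$ be a Lipschitz domain belonging to a collar system $(g,h)$. The spaces $\sobo^{1-1/p,p}$ are invariant under bi-Lipschitz maps and have the Fubini property \cite[\S2.5.13]{Tri}. Hence $u|_{\Gamma^t}\in\sobo^{1-1/p,p}(\Gamma^t)$ for a.e.\ $t$, and \eqref{eq:stokes} gives
\begin{equation}\label{eq:regularity}
\St^U_t\in\lebe^1(\Gamma^t)+\partial_\tau\sobo^{1-1/p,p}(\Gamma^t)\qquad\text{for a.e.\ }t\in(-1,1).
\end{equation}
This space cannot be replaced by a smaller one.

\begin{example}\label{ex:order}
Let $U:=\{x_1^2+x_2^2<1,\ |x_3|<2\}\Subset\Omega$ and $h(x):=x_3$, and let $\theta$ be the polar angle. Fix $\zeta\in\hold^\infty_{\rm c}((-2,2))$ with $\zeta=1$ on $[-1,1]$. Given $f_0\in\lebe^1(\mathbb S^1)$ and $f_1\in\sobo^{1-1/p,p}(\mathbb S^1)$, put $\GG:=\zeta(x_3)f_0(\theta)\tau$ and $u:=\zeta(x_3)f_1(\theta)$. Let $\FF$ be the field from Theorem \ref{thm:trace}\ref{T:b}. By \eqref{eq:average},
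\[
\St^U_t=-(f_0+\partial_\tau f_1)\qquad\text{for every }|t|<1 .
\]
Now take $f_0=0$ and the Weierstrass function $f_1(\theta)=\sum_{k\ge1}2^{-k}\cos(2^k\theta)$. It is H\"older continuous of every order less than one and nowhere differentiable, so it is not of bounded variation. Thus, for every $p<\infty$, there is a curl-free $\lebe^p$-field whose Stokes functional is not a measure for any $|t|<1$.
\end{example}

\section{The Stokes Theorem for $\cm^p$-Fields and Transversal Variations}\label{sec:transversal}

We next extend the reduction to divergence-measure fields on surfaces, and the resulting Stokes theorem on all relatively open subsets \cite[Theorem 6.7(a), Corollary 6.10]{CGT}, to all exponents.

\begin{theorem}[Transversal Variations]\label{thm:transversal}
Let $\FF\in\cm^p(\Omega)$, $1\le p\le\infty$, and let $g\in\Lip(\R^3)$ with $\{g>-1\}\Subset\Omega$. Put $U_s:=\{g>s\}$ and $\nu:=\nabla g/|\nabla g|$. For a.e.\ $s>-1$, the following hold.
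\begin{enumerate}
\item\label{V:a} The trace $T^{U_s}_\FF$ is given by integration against $\FF\times\nu\in\lebe^p(\partial U_s;\R^3)$. The trace $N^{U_s}_\FF$ is a finite measure $\omega_s$ on $\partial U_s$, and $\di_\tau(\FF\times\nu)=\omega_s$ weakly.
\item\label{V:b} Let $\Sigma\subset\partial U_s$ be any relatively open set, and let $\psi_j\in\Lip(\R^3;[0,1])$ converge pointwise to $\one_\Sigma$ on $\partial U_s$. Then, for all $\varphi\in\hold^1_{\rm c}(\Omega)$,
\[
\lim_{j\to\infty}N^{U_s}_{\varphi\FF}(\psi_j)=\int_\Sigma\varphi\dd\omega_s+\int_\Sigma(\FF\times\nu)\cdot\nabla\varphi\dd\Ha^2 .
\]
This distribution is supported in the relative boundary of $\Sigma$.
\end{enumerate}
\end{theorem}

\begin{proof}
By the coarea formula, for a.e.\ $s>-1$ the set $\{g=s\}$ has finite area, $\FF\in\lebe^p(\{g=s\})$, and $g$ is differentiable with $\nabla g\ne0$ at $\Ha^2$-a.e.\ point of this set. Such points belong to $\partial U_s\subset\{g=s\}$. The functions $\alpha_\eta:=\chi_{s,\eta}\circ g\in\Lip_{\rm c}(\Omega)$ increase to $\one_{U_s}$ as $\eta\searrow0$. Testing $\curl\FF$ with $\alpha_\eta\bphi$, where $\bphi\in\hold^1_{\rm c}(\Omega;\R^3)$, we find
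\[
T^{U_s}_\FF(\bphi)=\lim_{\eta\searrow0}\int\FF\cdot(\nabla\alpha_\eta\times\bphi)\dd x=\lim_{\eta\searrow0}\fint_s^{s+\eta}\int_{\partial U_r}(\FF\times\nu)\cdot\bphi\dd\Ha^2\dd r .
\]
Lebesgue's differentiation theorem, applied to a countable dense set of fields $\bphi$, proves the first claim in \ref{V:a}. For smooth $\psi$, Lemma \ref{lem:pairing}\ref{P:c} gives
\[
N^{U_s}_\FF(\psi)=-\lim_{\eta\searrow0}\int\alpha_\eta\nabla\psi\cdot\dd\curl\FF=\lim_{\eta\searrow0}\frac1\eta\int_{\{s<g<s+\eta\}}\psi\dd P_\FF[g].
\]
For small $\eta$, the domain of the last integral lies in any given neighborhood of $\partial U_s$. Hence $|N^{U_s}_\FF(\psi)|\le\Lip(g)\,m(s)\max_{\partial U_s}|\psi|$ whenever the distribution function of $g_\#|\curl\FF|$ has a finite derivative $m(s)$ at $s$. The Riesz theorem provides $\omega_s$. The identity $N^{U_s}_\FF(\psi)=-T^{U_s}_\FF(\nabla\psi)$ now reads
\begin{equation}\label{eq:divtau}
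\int_{\partial U_s}\psi\dd\omega_s+\int_{\partial U_s}(\FF\times\nu)\cdot\nabla\psi\dd\Ha^2=0,\qquad\psi\in\hold^1(\R^3),
\end{equation}
which completes the proof of \ref{V:a}.

For \ref{V:b}, formula \eqref{eq:split} gives
\[
N^{U_s}_{\varphi\FF}(\psi)=\int_{\partial U_s}\psi\varphi\dd\omega_s+\int_{\partial U_s}\psi\,(\FF\times\nu)\cdot\nabla\varphi\dd\Ha^2
\]
for smooth $\varphi$ and $\psi$. By Lemma \ref{lem:pairing}\ref{P:a}, this extends to $\varphi\in\hold^1_{\rm c}(\Omega)$ and Lipschitz $\psi$. The limit formula follows by dominated convergence. If $\spt\varphi$ misses the relative boundary of $\Sigma$, there is a smooth $\alpha$ with $\alpha=1$ near $\spt\varphi\cap\Sigma$ and $\alpha=0$ near $\spt\varphi\cap(\partial U_s\setminus\Sigma)$. Then \eqref{eq:divtau} with $\psi=\alpha\varphi$ shows that the limit is zero.
\end{proof}

The good values of $s$ depend on $\FF$ and not only on $\curl\FF$. This is consistent with \cite[Example 7.21]{CGT}, which rules out a selection criterion based on the curl alone.

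\section{Sharp Exceptional Sets}\label{sec:capacity}

Fix a collar system $\pi=(g,h)$, and let $\FF\in\cm^1(\Omega)$. We say that \emph{the Stokes theorem holds at $y\in Q$} if, for all $\varphi\in\hold^1_{\rm c}(\Omega)$ and every standard mollifier $\rho$, the three quantities in
\begin{equation}\label{eq:regular}
\St^{\rm int}_y(\varphi)=\St^{\rm ext}_y(\varphi)=-\lim_{\varepsilon\searrow0}\int_{\Gamma_y}\varphi\,(\rho_\varepsilon*\FF)\cdot\tau\dd\Ha^1
\end{equation}
exist in $\R$ and coincide. The right-hand side involves neither the spanning surface nor the collars. We denote the set of all other $y\in Q$ by $\mathcal E(\FF)$.

\begin{theorem}[Exceptional Sets]\label{thm:capacity}
For every collar system, the following hold.
\begin{enumerate}
\item\label{E:a} Let $\FF\in\sobo^{\curl,p}(\Omega)$. If $1\le p\le2$, then $\capa_p(\mathcal E(\FF))=0$. If $p>2$, then $\mathcal E(\FF)=\emptyset$.
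\item\label{E:b} Let $1\le p\le2$, and let $E\subset Q$ satisfy $\capa_p(E)=0$. Then there is $\FF\in\sobo^{\curl,p}(\Omega)\cap\lebe^\infty(\Omega;\R^3)$ such that the vorticity flux $\lim_{\delta\searrow0}N^{\{g>s\}}_\FF(\psi_{t,\delta})$ does not exist for any $(s,t)\in E$. In particular, $E\subset\mathcal E(\FF)$.
\item\label{E:c} Let $\FF\in\cm^1(\Omega)$. Then $\mathcal E(\FF)$ is $\sigma$-finite for $\Ha^1$. Moreover, $\Ha^1(\mathcal E(\FF)\cap B)=0$ for every Borel set $B\subset Q$ with $|\curl\FF|(\pi^{-1}(B))=0$.
\end{enumerate}
\end{theorem}

\subsection{Reduction to the parameter plane}
After multiplying $\FF$ by a cut-off function equal to one near $\overline{\{g>-1\}}$, we may assume that it has compact support. Put
\[
\sigma:=\pi_\#\big(\lambda_\FF\mres\pi^{-1}(Q)\big).
\]

\begin{lem}[The circulation has bounded variation]\label{lem:BV}
If $\HH\in\cm^1(\Omega)$, then $c_\HH\in\bv(Q)$ and $|Dc_\HH|\le C\pi_\#|\curl\HH|$ on $Q$. For all $(s,t)\in Q$ and $0<\delta<1-t$,
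\begin{equation}\label{eq:onesided}
N^{\{g>s\}}_\HH(\psi_{t,\delta})=-\lim_{\eta\searrow0}\fint_{(s,s+\eta)\times(t,t+\delta)}c_\HH\dd y .
\end{equation}
The same holds for $\{g\ge s\}$ with $(s-\eta,s)$ in place of $(s,s+\eta)$.
\end{lem}

\begin{proof}
For $f\in\hold^1_{\rm c}(Q)$, we use \eqref{eq:pairing} with $\alpha=f\circ\pi$ and then \eqref{eq:coarea}:
\[
\int f(\pi)\dd P_\HH[h]=\int_Qc_\HH\,\partial_sf\dd y,\qquad\int f(\pi)\dd P_\HH[g]=-\int_Qc_\HH\,\partial_tf\dd y .
\]
This proves the first claim. In the same way, the average in \eqref{eq:onesided} equals $\int\chi_{s,\eta}(g)\dd P_\HH[\psi_{t,\delta}]$. It remains to note that $\chi_{s,\eta}(g)\to\one_{\{g>s\}}$ and $\chi_{s-\eta,\eta}(g)\to\one_{\{g\ge s\}}$ pointwise.
\end{proof}

\begin{lem}[Comparison]\label{lem:comparison}
Let $y=(s,t)\in Q$ and $\|\varphi\|_{\hold^1}\le1$. For all sufficiently small $\delta>0$, each of the numbers
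\[
-N^{\{g>s\}}_{\varphi\FF}(\psi_{t,\delta}),\qquad-N^{\{g\ge s\}}_{\varphi\FF}(\psi_{t,\delta}),\qquad\int_{\Gamma_y}\varphi\,(\rho_\delta*\FF)\cdot\tau\dd\Ha^1
\]
differs from $\fint_{\ball_{2\delta}(y)}c_{\varphi\FF}$ by at most $C\delta^{-1}\sigma(\ball_{C\delta}(y))$.
\end{lem}

\begin{proof}
Write $c:=c_{\varphi\FF}$ and $B:=\ball_{2\delta}(y)$. By Lemma \ref{lem:BV} and \eqref{eq:product}, $|Dc|\le C\sigma$.

\smallskip
\emph{Step 1. The fluxes.} The function $r\mapsto\fint_t^{t+\delta}c(r,\cdot)$ has variation at most $\delta^{-1}|Dc|(B)$ on $(s-\delta,s+\delta)$. By \eqref{eq:onesided}, the first two numbers are its one-sided limits at $s$. Hence they differ by at most $\delta^{-1}|Dc|(B)$ from the mean of $c$ over $(s-\delta,s+\delta)\times(t,t+\delta)$. By Poincar\'e's inequality, this mean differs from $\fint_Bc$ by at most $C\delta^{-1}|Dc|(B)$.

\smallskip
\emph{Step 2. Averaging the mollified circulation.} The third number is $c^\delta(y)$, where $c^\delta:=c_{\varphi(\rho_\delta*\FF)}$. The function $c^\delta$ is continuous. Indeed, if $y_j\to y'$, then $\Xi(y_j,\cdot)\to\Xi(y',\cdot)$ uniformly and the $\theta$-derivatives converge weakly*. By Lemma \ref{lem:BV}, $|Dc^\delta|\le C\pi_\#((\rho_\delta*\lambda_\FF)\Le^3)$. Consequently, for a.e.\ $y'\in B$,
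\begin{align*}
|\nabla c^\delta(y')|&\le C\int_\T(\rho_\delta*\lambda_\FF)(\Xi(y',\theta))\dd\theta\\
&\le C\delta^{-3}\int\Ha^1\big(\{\theta\colon|\Xi(y',\theta)-\xi|<\delta\}\big)\dd\lambda_\FF(\xi)\le C\delta^{-2}\sigma(\ball_{C\delta}(y)).
\end{align*}
In the last step we used that the set of $\theta$ has diameter at most $C\delta$ and is empty unless $|\pi(\xi)-y|<C\delta$. Thus $|c^\delta(y)-\fint_Bc^\delta|\le C\delta^{-1}\sigma(\ball_{C\delta}(y))$.

\smallskip
\emph{Step 3. Removing the mollifier.} Put $\WW:=\Le^2(B)^{-1}\one_B(\pi)\,\nabla g\times\nabla h$. Then $|\WW|\le C\delta^{-2}$, and $\fint_Bc_\HH=\int\HH\cdot\WW\dd x$ by \eqref{eq:coarea}. Smooth gradients have zero circulation, so $\di\WW=0$. Lemma \ref{lem:homotopy} with $k=\rho$ gives, for $0<\varepsilon<\delta$,
\[
\fint_B(c^\delta-c^\varepsilon)=\int_\varepsilon^\delta\int(\varphi\,\bb_r-a_r\nabla\varphi)\cdot\WW\dd x\dd r .
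\]
By the estimate in that lemma and Fubini's theorem, $\int_{\pi^{-1}(B)}(|a_r|+|\bb_r|)\dd x\le C\sigma(\ball_{C\delta}(y))$ for $r\le\delta$. Letting $\varepsilon\searrow0$, we obtain $|\fint_B(c^\delta-c)|\le C\delta^{-1}\sigma(\ball_{C\delta}(y))$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:capacity}}

\begin{proof}[Proof of \ref{E:a} and \ref{E:c}]
Let $(\varphi_k)$ be dense in the unit ball of $\hold^1_{\rm c}(\Omega)$, and put $c_k:=c_{\varphi_k\FF}$ and $c_*:=\sup_k|c_k|$. Then
\begin{equation}\label{eq:bounds}
|c_k|\,\Le^2+|Dc_k|\le C\sigma .
\end{equation}
The same bound holds for $c_*$. To see this for the derivative, mollify locally in $Q$: the gradient of the maximum of $|c_1*\varrho|,\dots,|c_n*\varrho|$ is bounded a.e.\ by $C\sigma*\varrho$, for any planar mollifier $\varrho$. Now let $\varrho$ tend to the Dirac mass, and then $n\to\infty$.

Let $Z$ be the set of $y\in Q$ at which the ball averages of $c_*$, or of some $c_k$, have no finite limit. We have $|c_{\varphi\FF}|\le\|\varphi\|_{\hold^1}c_*$ a.e.\ for every $\varphi$. Hence, for $y\notin Z$, the functionals $\varphi\mapsto\fint_{\ball_r(y)}c_{\varphi\FF}$ stay bounded in norm as $r\searrow0$. They converge at each $\varphi_k$, and so at every $\varphi$. With $J_\sigma$ as in Lemma \ref{lem:fine}, Lemma \ref{lem:comparison} now shows that
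\[
\mathcal E(\FF)\subset Z\cup J_\sigma .
\]

For \ref{E:c}, Lemma \ref{lem:fine} shows that $\Ha^1(Z)=0$ and that $J_\sigma$ is $\sigma$-finite for $\Ha^1$. In particular, $\pi^{-1}(J_\sigma)$ is Lebesgue null. If $|\curl\FF|(\pi^{-1}(B))=0$, then $\sigma(J_\sigma\cap B)=0$, and so $\Ha^1(J_\sigma\cap B)=0$ by Lemma \ref{lem:fine}\ref{F:d}.

For \ref{E:a}, we may assume that $p<\infty$. We have $\sigma=f\Le^2$ with
\[
f(y)\le C\int_\T(|\FF|+|\curl\FF|)(\Xi(y,\theta))\dd\theta,
\]
so $f\in\lebe^p(Q)$. By \eqref{eq:bounds}, the functions $c_k$ and $c_*$ belong to $\sobo^{1,p}(Q)$. H\"older's inequality gives
\[
r^{-1}\sigma(\ball_r(y))\le C\Big(r^{p-2}\int_{\ball_r(y)}f^p\Big)^{1/p}.
\]
If $p\le2$, Lemma \ref{lem:fine}\ref{F:b} and \ref{F:c} yield $\capa_p(Z)=0$ and $\Ha^{2-p}(J_\sigma)=0$; the latter implies $\capa_p(J_\sigma)=0$. If $p>2$, then $J_\sigma=\emptyset$, and $Z=\emptyset$ by Morrey's embedding.
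\end{proof}

\begin{proof}[Proof of \ref{E:b}]
We realize an arbitrary Sobolev function as a circulation function. We then let it oscillate at all points of $E$, by an alternating construction in the spirit of Zahorski \cite{Zah}.

\smallskip
\emph{Step 1. Prescribing the circulation.} Choose Lipschitz functions $a,b$ on $\T$ with $\int_\T ab'\dd\theta=1$. Transfer them to $\pi^{-1}(Q)$ by means of $\Xi$, and extend them to Lipschitz functions on $\R^3$. For $w\in\sobo^{1,p}_0(Q)$, extended by zero, put
\[
\FF^w:=w(\pi)\,a\nabla b .
\]
If $w\in\hold^1_{\rm c}(Q)$, then $\curl\FF^w=\nabla(w(\pi)a)\times\nabla b$, and a change of variables gives
\[
\|\FF^w\|_{\lebe^p}+\|\curl\FF^w\|_{\lebe^p}\le C\|w\|_{\sobo^{1,p}} .
\]
By density, $\FF^w\in\sobo^{\curl,p}(\Omega)$ for all $w\in\sobo^{1,p}_0(Q)$. Moreover, $c_{\FF^w}=w$ a.e., and $\FF^w$ is bounded if $w$ is.

\smallskip
\emph{Step 2. A building block.} Let $O$ be open with $E\subset O\subset Q$, put $d_O:=\dist(\cdot,\R^2\setminus O)\le1$, and let $\varepsilon>0$. We claim that there are an open set $O'$ with $E\subset O'\subset O$ and a function $v\in\sobo^{1,p}_0(Q)$ such that $\one_{O'}\le v\le\one_O$ a.e.\ and
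\begin{equation}\label{eq:block}
\|v\|_{\sobo^{1,p}}\le\varepsilon,\qquad\int_{\ball_{d_O(y)/2}(y)}(v+|\nabla v|)\le\varepsilon\,d_O(y)^2\quad\text{for all }y\in O.
\end{equation}
The compact sets $K_m:=\{2^{-m-1}\le d_O\le2^{-m}\}$, $m\ge0$, cover $O$. Let $\gamma>0$. Since $\capa_p(E)=0$, multiplying admissible functions by cut-offs produces $v_m\ge0$ with the following properties: $v_m$ has compact support in $\{d_O>2^{-m-2}\}$, $v_m\ge1$ a.e.\ on an open neighborhood $O'_m\subset O$ of $E\cap K_m$, and $\|v_m\|_{\sobo^{1,p}}\le\gamma4^{-m}$. Put $v:=\min\{1,\sum_mv_m\}$ and $O':=\bigcup_mO'_m$. The ball in \eqref{eq:block} meets $\spt v_m$ only if $2^{-m}<6d_O(y)$. The integral in \eqref{eq:block} is therefore at most $C\gamma d_O(y)^2$, and the claim follows for small $\gamma$.

\smallskip
\emph{Step 3. Iteration.} Put $O_0:=Q$. For $k\ge1$, let $O_k$ and $v_k$ be given by Step 2 with $O=O_{k-1}$ and $\varepsilon=2^{-k}$. Then $v_{k+1}\le\one_{O_k}\le v_k$ a.e., so
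\[
w:=\sum_{k\ge1}(-1)^{k+1}v_k\in\sobo^{1,p}_0(Q),\qquad0\le w\le1 .
\]
Let $e_k:=1$ for odd $k$ and $e_k:=0$ for even $k$. Since $v_1=\dots=v_k=1$ a.e.\ on $O_k$, we have $|w-e_k|\le v_{k+1}$ a.e.\ on $O_k$.

Put $\FF:=\FF^w$ and fix $y=(s,t)\in E$. The numbers $\delta_k:=d_{O_k}(y)/4$ tend to zero, because $\Le^2(O_k)\le\|v_k\|^p_{\lebe^p}\to0$. The square $R_k:=(s,s+\delta_k)\times(t,t+\delta_k)$ lies in $\ball_{d_{O_k}(y)/2}(y)\subset O_k$. By \eqref{eq:onesided}, the fundamental theorem of calculus in the first variable, and \eqref{eq:block},
\begin{align*}
\big|N^{\{g>s\}}_\FF(\psi_{t,\delta_k})+e_k\big|&\le\limsup_{\eta\searrow0}\fint_{(s,s+\eta)\times(t,t+\delta_k)}v_{k+1}\\
&\le\int_{R_k}\big(\delta_k^{-2}v_{k+1}+\delta_k^{-1}|\nabla v_{k+1}|\big)\le16\cdot2^{-k-1}.
\end{align*}
The approximate fluxes thus accumulate at both $0$ and $-1$, and the proof is complete.
\end{proof}

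\subsection{Consequences}
Parts \ref{E:a} and \ref{E:b} of Theorem \ref{thm:capacity}, combined with Lemma \ref{lem:fine}\ref{F:a}, give at once:

\begin{corollary}[Sharpness]\label{cor:sharp}
For every collar system, the following hold.
\begin{enumerate}
\item For a given $y\in Q$, the Stokes theorem holds at $y$ for all $\FF\in\sobo^{\curl,p}(\Omega)$ if and only if $p>2$.
\item If $1\le p\le2$ and $\FF\in\sobo^{\curl,p}(\Omega)$, then $\dim_{\Ha}\mathcal E(\FF)\le2-p$. This dimension is attained already by tangential variations alone, and by transversal variations alone.
\item For every Lebesgue null set $Z\subset(-1,1)$ there is $\FF\in\cm^\infty(\Omega)$ with $\curl\FF\in\lebe^1(\Omega;\R^3)$ whose vorticity flux exists at no point of $(\{0\}\times Z)\cup(Z\times\{0\})$. Hence the null sets in Theorems \ref{thm:tangential} and \ref{thm:transversal} cannot be reduced for any $p$.
\end{enumerate}
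\end{corollary}

\begin{rem}[Vortex sheets]
The restriction on $B$ in Theorem \ref{thm:capacity}\ref{E:c} is needed. Take $w=\one_{\{s>0\}}w_0$ with $w_0\in\hold^\infty_{\rm c}(Q)$ and $w_0(0,0)\ne0$. By Step 1 above with $p=1$ and approximation, $\FF^w\in\cm^\infty(\Omega)$. By Lemma \ref{lem:BV}, its interior and exterior fluxes at $(0,t)$ are $-w_0(0,t)$ and $0$, so $\mathcal E(\FF^w)$ has positive length. For vorticities with such singular parts, \ref{E:c} is an upper bound only: we do not characterize which sets of positive length occur.
\end{rem}

\end{document}
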